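\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S^n}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the exact minimax risk of isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of a nondecreasing vector in $\R^n$ with range at most $V$, observed in Gaussian noise of variance $\sigma^2$. The minimax risk under squared Euclidean loss is known to have order $n^{1/3}V^{2/3}\sigma^{4/3}$. We prove that it is asymptotic to a universal constant $\kappa$ times this quantity, and we bound the remainder. The constant is the value of a variational problem and is approached at a polynomial rate by finite-dimensional minimax risks. We show that $0.28<\kappa<1.40$, but we do not evaluate it in closed form. A single estimator attains $\kappa$ without knowledge of $V$. The isotonic least squares estimator does not attain it, even when bounds on the vector are known and imposed.
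\end{abstract}

\section{Introduction}

Isotonic regression is the problem of recovering a vector in the monotone cone
\[
\Sn:=\{\theta\in\R^n:\theta_1\le\dots\le\theta_n\}
\]
from the observation
\[
Y=\theta+\sigma Z,\qquad Z\sim N(0,I_n).
\]
The usual estimator is the least squares estimator $\hat\theta$, the Euclidean projection of $Y$ onto $\Sn$. Its accuracy depends on the range $V(\theta):=\theta_n-\theta_1$. The natural benchmark is therefore the \emph{minimax risk}
\[
R(n,V,\sigma):=\inf_{\delta}\ \sup_{\theta\in\Sn:\,V(\theta)\le V}\E_\theta\|\delta(Y)-\theta\|^2,
\]
where the infimum is over all estimators. Throughout the paper we write
\[
N:=\left(nV^2/\sigma^2\right)^{1/3}.
\]

The order of $R(n,V,\sigma)$ is well understood. The risk bounds of Zhang \cite{Zhang} (see also Meyer and Woodroofe \cite{MW}) give
\begin{equation}\label{zhang}
\E_\theta\|\hat\theta-\theta\|^2\le C\sigma^2\bigl(N+\log(en)\bigr)\qquad\text{when } V(\theta)\le V.
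\end{equation}
Lower bounds of order $\sigma^2N$ appear in \cite{CGS,BT}. Thus $\hat\theta$ is minimax up to a constant factor when $\log(en)\le N\le n$. Later work treats oracle inequalities \cite{Bellec}, piecewise constant signals \cite{GHZ} and general convex constraints \cite{Neykov,PN,PZ}. These results too identify minimax risks only up to constant factors.

For some smoothness classes much more is known. Pinsker \cite{Pinsker} found the exact asymptotic minimax risk over Sobolev ellipsoids, and Efromovich and Pinsker \cite{EP} showed that it can be attained adaptively. Donoho and Johnstone \cite{DJ} obtained exact asymptotics over Besov bodies. There the factor multiplying the rate is defined by a variational problem, and it is a periodic function of the logarithm of the noise level. These arguments need an orthonormal basis in which the parameter set is invariant under sign changes of the coordinates. Monotone vectors have no such basis, and an embedding into a Besov body loses a constant factor.

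This leaves three questions which, as far as we know, have remained open. Does $R(n,V,\sigma)/(\sigma^2N)$ converge? If so, can the limit be attained when $V$ is unknown? Does least squares attain it?

We answer all three. In Theorem \ref{main} we prove that there is a universal constant $\kappa$ such that, for fixed $V$ and $\sigma$,
\begin{equation}\label{intro1}
R(n,V,\sigma)=\kappa\,n^{1/3}V^{2/3}\sigma^{4/3}+O\bigl(n^{1/6}\sqrt{\log n}\bigr).
\end{equation}
More generally, $R(n,V,\sigma)/(\sigma^2N)\to\kappa$ whenever $N\to\infty$ and $N/n\to0$. In Theorem \ref{adapt} we construct an estimator that attains $\kappa$ without using $V$. In Theorem \ref{lse} we show that, for a universal $c_0>0$,
\begin{equation}\label{intro2}
\liminf_{n\to\infty}\ \frac1{\sigma^2N}\sup_{\theta\in\Sn:\,V(\theta)\le V}\E_\theta\|\hat\theta-\theta\|^2\ge\kappa+c_0 .
\end{equation}
Our description of $\kappa$ is variational. We give a convergent approximation and numerical bounds, but not a closed form.

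The closest earlier work in method is that of Low \cite{Low}, who rescaled and split the interval to obtain upper and lower bounds of the same order for integrated risks. We use the same symmetries. To close the gap between the two bounds, we let the splitting depend on the unknown vector and show that learning it from the data costs little.

Section \ref{background} collects notation and standard facts. Section \ref{mainsec} states and proves the main theorem. Section \ref{conseq} treats adaptation and least squares, and Section \ref{discussion} describes what remains unknown. The proofs of the lemmas are in the appendix.

\section{Background and Notation}\label{background}

The letter $C$ denotes a universal constant whose value may change from line to line. We write $\one=(1,\dots,1)$. In all proofs we take $\sigma=1$, which is no loss of generality by scaling.

A \emph{box} of length $n$ and height $V\ge0$ is a set $a\one+\B(n,V)$, where $a\in\R$ and
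\[
\B(n,V):=\{\theta\in\R^n:0\le\theta_1\le\dots\le\theta_n\le V\}.
\]
Let $r(n,V)$ be the minimax risk over $\B(n,V)$ at noise level one. A \emph{staircase} is a Cartesian product of boxes placed on consecutive blocks of coordinates. The \emph{cost} of a staircase is the sum of $r(\ell,v)$ over its boxes, where $\ell$ and $v$ denote their lengths and heights.

We use the minimax theorem for compact parameter sets \cite[Ch.~4]{Johnstone}. It says that $r(n,V)$ is attained by an estimator and equals the largest Bayes risk of a prior on $\B(n,V)$. Since the loss is convex, a randomized estimator can be replaced by its conditional mean given $Y$ without increasing the risk.

Fix a prior with posterior mean $m=\E[\theta\mid Y]$ and Bayes risk $b=\E\|m-\theta\|^2$. The error $m-\theta$ is orthogonal to every square integrable function of $Y$. Writing $Z=(Y-m)+(m-\theta)$, we get
\begin{equation}\label{bayes}
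\E\ip{Z}{m-\theta}=b,\qquad \E\|\delta-\theta\|^2=b+\E\|\delta-m\|^2
\end{equation}
for every square integrable estimator $\delta$.

Finally, we recall two descriptions of $\hat\theta$ from \cite{RWD}. With $\bar Y_{u,v}$ the average of $Y_u,\dots,Y_v$,
\begin{equation}\label{minmax}
\hat\theta_i=\min_{v\ge i}\max_{u\le i}\bar Y_{u,v}.
\end{equation}
Also, the partial sums of $\hat\theta$ form the greatest convex minorant of the partial sums of $Y$. In particular
\[
G_t:=\sum_{i\le t}(Y_i-\hat\theta_i)\ge0,\qquad G_n=0,
\]
and the residuals sum to zero on each level set of $\hat\theta$.

\section{Main theorem: the sharp minimax constant}\label{mainsec}

Define
\begin{equation}\label{kappa}
\kappa:=\sup_{n\ge1,\ V>0}\frac{r(n,V)}{(nV^2)^{1/3}} .
\end{equation}
By the minimax theorem, $\kappa$ is the supremum of the ratio of Bayes risk to $(nV^2)^{1/3}$ over all priors on all boxes. Our main result says that this single number governs every large problem.

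\begin{theorem}[Exact asymptotics of the minimax risk]\label{main}
The constant \eqref{kappa} satisfies $0.28<\kappa\le e^{1/3}$. For all $n,V,\sigma$ with $N\ge2$,
\begin{equation}\label{twosided}
\kappa N-C\sqrt{N\log N}-\frac{V^2}{4\sigma^2}\ \le\ r(n,V/\sigma)\ \le\ \frac{R(n,V,\sigma)}{\sigma^2}\ \le\ \kappa N+C\sqrt{N\log N}.
\end{equation}
Moreover, along any sequence of $(n,V,\sigma)$ with $N\to\infty$ and $N/n\to0$,
\begin{equation}\label{limit}
\frac{r(n,V/\sigma)}{N}\to\kappa\qquad\text{and}\qquad\frac{R(n,V,\sigma)}{\sigma^2N}\to\kappa .
\end{equation}
\end{theorem}

Some restriction on $N$ is needed for \eqref{limit}. Indeed $\sigma^2\le R(n,V,\sigma)\le n\sigma^2$, so the ratio blows up as $N\to0$ and vanishes as $N/n\to\infty$.

The lower bound in \eqref{limit} comes from two symmetries of the problem. Boxes can be placed one after another, and each coordinate can be split into several noisier ones.

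\begin{lemma}\label{scaling}
The function $r$ is nondecreasing in each argument. For all integers $n,k\ge1$ and all $V>0$,
\begin{align}
r(kn,kV)&\ge k\,r(n,V),\label{concat}\\
r(n,V)\le r\bigl(kn,V/\sqrt k\bigr)&\le r(n,V)+V^2/4.\label{refine}
\end{align}
\end{lemma}

The next lemma shows that $\kappa$ is finite. The bound \eqref{zhang} does not give this directly, because of its logarithmic term.

\begin{lemma}\label{finite}
For all $n\ge1$ and $V>0$ we have $r(n,V)\le e^{1/3}(nV^2)^{1/3}$.
\end{lemma}

These two lemmas do not say how quickly the supremum in \eqref{kappa} is approached. For that we must estimate well on a large box using only estimators for small boxes. Every monotone vector lies in a staircase of small boxes, but the staircase depends on the vector. The following lemma bounds the price of not knowing it.

\begin{lemma}\label{agg}
Let $(A_j)$ be a countable family of staircases in $\R^n$, let $p_j>0$ satisfy $\sum_jp_j\le1$, and let $0<\varepsilon\le1$. At noise level one there is an estimator $\delta$ such that
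\[
\E_\theta\|\delta-\theta\|^2\le(1+\varepsilon)\operatorname{cost}(A_j)+\frac8\varepsilon\log\frac1{p_j}
\qquad\text{for all $j$ and all }\theta\in A_j .
\]
There is also an estimator that satisfies this bound, with $1$ added to the right side, for all $j$ and all $\theta$ with $\theta-\bar\theta\one\in A_j$. Here $\bar\theta$ is the average of the coordinates of $\theta$.
\end{lemma}

All three lemmas are proved in Appendix \ref{appA}.

\subsection{Proof of Theorem \ref{main}}

For $x>0$ put
\[
\rho(x):=\sup_{m\ge1}r\bigl(m,\sqrt{x^3/m}\bigr).
\]
Then $\rho$ is nondecreasing and $\kappa=\sup_x\rho(x)/x$. Applying \eqref{refine} twice gives
\[
r\bigl(m,\sqrt{N^3/m}\bigr)\le r\bigl(mn,V/\sqrt m\bigr)\le r(n,V)+V^2/4
\]
for every $m$. Hence
\begin{equation}\label{rho}
r(n,V)\le\rho(N)\le r(n,V)+V^2/4 .
\end{equation}

The core of the argument is the following comparison of two scales, which is proved in Appendix \ref{appA}.

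\begin{lemma}[Key lemma]\label{key}
For all $x\ge6$,
\[
\frac{\rho(x^2)}{x^2}\le\frac{\rho(x)}x+C\sqrt{\frac{\log x}x}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{finite} gives $\kappa\le e^{1/3}$. The uniform prior on two points at distance $2$ has Bayes risk $1-\E\tanh(1+Z_1)=0.449\ldots$ (see \cite{CS}). Therefore $\kappa\ge r(1,2)/4^{1/3}>0.28$.

We next prove the first limit in \eqref{limit}. Fix $m\ge1$, $v>0$ and $0<\varepsilon<1$, and set
\[
x=(mv^2)^{1/3},\qquad k=\lfloor(1-\varepsilon)N/x\rfloor,\qquad l=\lfloor n/(km)\rfloor .
\]
Both $k$ and $l$ tend to infinity, and $klm\le n$. Also
\[
\frac{k^2v^2}{l}\sim\frac{(kx)^3}{n}\le(1-\varepsilon)^3V^2,
\]
so eventually $kv/\sqrt l\le V$. By Lemma \ref{scaling},
\[
r(n,V)\ge r\bigl(klm,kv/\sqrt l\bigr)\ge k\,r\bigl(lm,v/\sqrt l\bigr)\ge k\,r(m,v).
\]
Thus $\liminf r(n,V)/N\ge(1-\varepsilon)r(m,v)/x$. Let $\varepsilon\downarrow0$ and take the supremum over $(m,v)$. Since $r(n,V)\le\kappa N$ by definition, the limit follows. Taking $n=\lceil y^3\rceil$ and $V=\sqrt{y^3/n}$ in \eqref{rho}, we also find that $\rho(y)/y\to\kappa$ as $y\to\infty$.

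Now let $a(x)=\sqrt{(\log x)/x}$. For $x\ge6$ we have $a(x^2)=a(x)\sqrt{2/x}\le a(x)/\sqrt3$. Apply Lemma \ref{key} at $x,x^2,x^4,\dots$ and sum the resulting geometric series. This gives
\[
\kappa\le\frac{\rho(x)}x+Ca(x).
\]
After enlarging $C$, the same inequality holds for $2\le x\le6$. Together with \eqref{rho}, it proves the first inequality in \eqref{twosided}. The second holds by inclusion of the parameter sets.

For the third, let $M=\lceil N\rceil$. If $\theta\in\Sn$ has range at most $V$, then $\theta_1-\bar\theta\in[-V,0]$. Hence $\theta-\bar\theta\one$ lies in one of the $M$ boxes
\[
-\frac{jV}M\one+\B\bigl(n,V(1+1/M)\bigr),\qquad j=1,\dots,M.
\]
Each has cost at most $\kappa N(1+1/M)$. The second part of Lemma \ref{agg}, with $p_j=1/M$, yields
\[
R(n,V,1)\le1+(1+\varepsilon)\kappa N(1+1/M)+\frac8\varepsilon\log M .
\]
The choice $\varepsilon=a(N)$ completes the proof of \eqref{twosided}. The second limit in \eqref{limit} follows from the first limit and the last two inequalities in \eqref{twosided}.
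\end{proof}

\section{Consequences}\label{conseq}

\subsection{Adaptation}\label{adaptsec}

The estimator in the proof above uses $V$. Enlarging the family of staircases removes this dependence. It also gives a bound that responds to how the increase of $\theta$ is distributed along the sequence.

\begin{theorem}[Oracle inequality with the sharp constant]\label{adapt}
For each $0<\varepsilon\le1$ there is an estimator $\check\theta\in\Sn$, depending only on $Y$, $\sigma$ and $\varepsilon$, with the following property. Let $\theta\in\Sn$, and partition $\{1,\dots,n\}$ into $K$ blocks of consecutive indices. If the $j$th block has length $n_j$ and $\theta$ has range $V_j$ on it, then
\[
\E_\theta\|\check\theta-\theta\|^2\le(1+\varepsilon)\,\kappa\,\sigma^{4/3}\sum_{j=1}^K n_j^{1/3}V_j^{2/3}
+\frac{C\sigma^2K}\varepsilon\log\Bigl(2n\bigl(1+V(\theta)/\sigma\bigr)\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor}
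Let $\check\theta$ be the estimator of Theorem \ref{adapt} with $\varepsilon=1/\log(en)$.
\begin{enumerate}
\item Uniformly over all $V$ with $(\log n)^3\le N\le n/\log n$,
\[
\sup_{\theta\in\Sn:\,V(\theta)\le V}\E_\theta\|\check\theta-\theta\|^2=(1+o(1))\,R(n,V,\sigma).
\]
\item If $\sigma$ is fixed and $\theta_i=f(i/n)$ for a nondecreasing function $f:[0,1]\to\R$, then
\[
\limsup_{n\to\infty}n^{-1/3}\,\E_\theta\|\check\theta-\theta\|^2\le\kappa\,\sigma^{4/3}\int_0^1f'(t)^{2/3}\,dt,
\]
where $f'$ is the almost everywhere derivative of $f$.
\end{enumerate}
\end{corollary}

Both results are proved in Appendix \ref{appB}. The first part of the corollary shows that adapting to the range costs nothing, even at the level of the constant.

\subsection{The least squares estimator}\label{lsesec}

Let $\tilde\theta$ be obtained by truncating each coordinate of $\hat\theta$ to $[0,V]$. For $\theta\in\B(n,V)$, truncation can only reduce the loss. The next result therefore implies \eqref{intro2}.

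\begin{theorem}[Least squares is not asymptotically minimax]\label{lse}
There is a universal constant $c_0>0$ such that, for all fixed $V,\sigma>0$,
\[
\liminf_{n\to\infty}\frac1{\sigma^2N}\sup_{\theta\in\B(n,V)}\E_\theta\|\tilde\theta-\theta\|^2\ge\kappa+c_0 .
\]
\end{theorem}

The proof does not require the value of $\kappa$. By \eqref{bayes}, the residual of a posterior mean is orthogonal on average to its error. The residual of least squares is normal to the face of $\Sn$ that contains $\hat\theta$, and it correlates positively with the error when $\theta$ lies off that face. At noise level one, summation by parts expresses this correlation as
\begin{equation}\label{Gamma}
\Gamma(\theta):=\E_\theta\ip{Y-\hat\theta}{\hat\theta-\theta}=-\E_\theta\ip{Y-\hat\theta}{\theta}=\sum_{t=1}^{n-1}(\theta_{t+1}-\theta_t)\,\E_\theta G_t .
\end{equation}

We need two lemmas, both stated at noise level one and proved in Appendix \ref{appC}. The first says that $\Gamma(\theta)$ has order at least $N$ whenever the risk does. The second says that estimators in $\B(n,V)$ which are close in norm have similar correlations with the noise.

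\begin{lemma}\label{gap}
For every $\theta\in\B(n,V)$,
\[
\E_\theta\|\hat\theta-\theta\|^2\le C\sqrt{N\bigl(1+V+\Gamma(\theta)\bigr)}+C\log(en).
\]
\end{lemma}

\begin{lemma}\label{equi}
Let $U$ and $U'$ be random elements of $\B(n,V)$, with arbitrary dependence on $Z$, and let $D^2=\E\|U-U'\|^2$. Then
\[
\E\ip Z{U-U'}\le C\bigl(N^{3/4}D^{1/2}+D\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lse}]
Draw $\theta$ from a least favourable prior on $\B(n,V)$. Its Bayes risk is $b=r(n,V)=(\kappa+o(1))N$, and its posterior mean $m$ lies in $\B(n,V)$. Let $D^2=\E\|\tilde\theta-m\|^2$. By \eqref{bayes}, $\E\|\tilde\theta-\theta\|^2=b+D^2$. It is therefore enough to bound $\liminf D^2/N$ from below by a positive universal constant.

Since $\tilde\theta$ is constant on the level sets of $\hat\theta$, we have $\ip{Y-\hat\theta}{\tilde\theta}=0$. Also $(\hat\theta_i-\tilde\theta_i)(\tilde\theta_i-\theta_i)\ge0$ for each $i$, because $\theta_i\in[0,V]$. Hence
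\[
\ip{Y-\tilde\theta}{\tilde\theta-\theta}\ge-\ip{Y-\hat\theta}{\theta}.
\]
Take expectations, and use \eqref{Gamma}, \eqref{bayes} and Lemma \ref{equi}:
\[
\E\,\Gamma(\theta)\le\E\ip Z{\tilde\theta-\theta}-\E\|\tilde\theta-\theta\|^2
=\E\ip Z{\tilde\theta-m}-D^2\le C\bigl(N^{3/4}D^{1/2}+D\bigr).
\]
On the other hand, Lemma \ref{gap} and Jensen's inequality give
\[
(\kappa+o(1))N=b\le\E\|\hat\theta-\theta\|^2\le C\sqrt{N\bigl(1+V+\E\,\Gamma(\theta)\bigr)}+C\log(en).
\]
As $V$ is fixed and $N$ grows like $n^{1/3}$, it follows that $\liminf\E\,\Gamma(\theta)/N\ge\kappa^2/C$. With $\eta=D^2/N$, the two bounds combine to give
\[
\eta^{1/4}+\sqrt{\eta/N}\ge\kappa^2/C-o(1).
\]
This proves the claim.
\end{proof}

\section{Further discussion}\label{discussion}

\subsection{The value of the constant}

Taking $V=\sigma=1$ in Theorem \ref{main} gives
\[
0\le\kappa-\frac{r(n,1)}{n^{1/3}}\le C\,n^{-1/6}\sqrt{\log n}\qquad(n\ge8).
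\]
Here $r(n,1)$ is the maximum of a concave functional, the Bayes risk, over priors on a simplex. So $\kappa$ can in principle be approximated to any accuracy. We have not carried out this computation, and the enclosure $0.28<\kappa<1.40$ is wide. Our proof of Theorem \ref{lse} gives only a very small $c_0$, so it does not indicate how much least squares loses in practice.

\subsection{Least favourable priors and computation}

The proof of Theorem \ref{main} shows that nearly least favourable priors have a simple form. One takes a prior that nearly attains the supremum in \eqref{kappa}, rescales it, and places independent copies one after another. We do not know the structure of the best prior for a single large box. The estimator $\check\theta$ averages minimax rules for boxes over many staircases, and we make no claim about its running time. It would be useful to find a simple estimator that attains $\kappa$.

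\appendix

\section{Proofs of lemmas in Section \ref{mainsec}}\label{appA}

\begin{proof}[Proof of Lemma \ref{scaling}]
Monotonicity in $V$ holds by inclusion. For monotonicity in $n$, append a coordinate equal to $V$. This does not change the Bayes risk of a prior.

For \eqref{concat}, draw $k$ independent vectors from a least favourable prior on $\B(n,V)$. Add $(j-1)V\one$ to the $j$th vector and concatenate them. The result lies in $\B(kn,kV)$. Bayes risks of independent problems add, so this prior has Bayes risk $k\,r(n,V)$.

For \eqref{refine}, let $L:\R^n\to\R^{kn}$ be the isometry that repeats each coordinate $k$ times and divides by $\sqrt k$. Then $L$ maps $\B(n,V)$ into $\B(kn,V/\sqrt k)$, and $L^\top$ maps $\B(kn,V/\sqrt k)$ into $\B(n,V)$. If $Y\sim N(L\theta,I_{kn})$, then $L^\top Y\sim N(\theta,I_n)$ is sufficient. Thus $L$ preserves Bayes risks, which proves the first inequality.

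For the second, let $\delta$ be minimax on $\B(n,V)$. At $\theta\in\B(kn,V/\sqrt k)$, the estimator $L\delta(L^\top Y)$ has risk at most $r(n,V)+\|\theta-LL^\top\theta\|^2$. The map $LL^\top$ averages over blocks of length $k$. If $v_1,\dots,v_n$ are the ranges of $\theta$ on these blocks, then
\[
\|\theta-LL^\top\theta\|^2\le\frac k4\sum_jv_j^2\le\frac k4\Bigl(\sum_jv_j\Bigr)^2\le\frac{V^2}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{finite}]
We compare the law of $Y$ with a weighted form of the normalized maximum likelihood density. The connection between the unweighted density and intrinsic volumes is developed by Mourtada \cite{Mourtada}.

Let $\Pi$ be the projection onto the polytope $\B=\B(n,V)$. Let $d(y)$ be the dimension of the face that contains $\Pi(y)$ in its relative interior, and let $\varphi$ be the $N(0,I_n)$ density. For $w\ge1$ define
\[
q(y)=\frac1W\,w^{d(y)}\varphi\bigl(y-\Pi(y)\bigr),
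\]
where $W$ is the normalizing constant. The points projecting to the relative interior of a face form the orthogonal sum of that relative interior and its normal cone. Integrating over these sets gives
\[
W=\sum_{j=0}^n\Bigl(\frac w{\sqrt{2\pi}}\Bigr)^j\mathsf V_j(\B),
\]
where $\mathsf V_j$ is the $j$th intrinsic volume.

After scaling by $1/(\sqrt n\,V)$, the set $\B$ embeds isometrically into the set of nondecreasing functions from $[0,1]$ to $[0,1]$, viewed in $L^2[0,1]$. Gao and Vitale \cite{GV} proved that the latter set has $j$th intrinsic volume $\pi^{j/2}/(\Gamma(j/2+1)\,j!)$, where $\Gamma$ denotes the gamma function in this proof. Intrinsic volumes are monotone and $j$-homogeneous. With $x=w^{2/3}N$, we obtain
\[
W\le\sum_{j\ge0}\frac{(x/2)^{j/2}}{\Gamma(j/2+1)}\cdot\frac{x^j}{j!}\le e^{3x/2}.
\]
The last step uses $\Gamma(a+1)\ge\int_y^\infty t^ae^{-t}\,dt\ge y^ae^{-y}$.

Now fix a prior on $\B$ with Bayes risk $b$, and let $I$ be the mutual information between $\theta$ and $Y$. By \cite{GSV}, $I$ is half the integral over $t\in[0,1]$ of the Bayes risk given $\sqrt t\,\theta+Z$. That risk is nonincreasing in $t$, so $I\ge b/2$. Since relative entropy is nonnegative, we also have
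\[
I\le\E\log\frac{\varphi(Z)}{q(Y)}
=\log W-(\log w)\,\E\,d(Y)-\frac12\E\bigl(\|Z\|^2-\|Y-\Pi(Y)\|^2\bigr).
\]

The projection satisfies $\ip{Y-\Pi(Y)}{\Pi(Y)-\theta}\ge0$. Consequently both $\ip Z{\Pi(Y)-\theta}$ and $\|Z\|^2-\|Y-\Pi(Y)\|^2$ are at least $\|\Pi(Y)-\theta\|^2$, whose mean is at least $b$. The divergence of $\Pi$ equals $d$ almost everywhere, so Stein's identity gives $\E\,d(Y)=\E\ip Z{\Pi(Y)-\theta}\ge b$, as in \cite{MW}. Altogether,
\[
(1+\log w)\,b\le\tfrac32\,w^{2/3}N .
\]
Take $w=e^{1/2}$ and maximize over the prior.
\end{proof}

\begin{proof}[Proof of Lemma \ref{agg}]
We combine Gaussian sample splitting \cite{Nemirovski} with the exponential weights argument of Leung and Barron \cite{LB} (see also \cite{DT}). Let $\xi\sim N(0,I_n)$ be independent of $Y$. Then
\[
Y'=Y+\sqrt\varepsilon\,\xi\qquad\text{and}\qquad X=Y-\xi/\sqrt\varepsilon
\]
are independent with mean $\theta$. Their covariance matrices are $(1+\varepsilon)I_n$ and $\tau^2I_n$, where $\tau^2=1+1/\varepsilon$.

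At noise variance $1+\varepsilon$, the minimax risk of a box of length $\ell$ and height $v$ is
\[
(1+\varepsilon)\,r\bigl(\ell,v/\sqrt{1+\varepsilon}\bigr)\le(1+\varepsilon)\,r(\ell,v).
\]
Applying minimax rules box by box, we obtain estimators $\mu_j=\mu_j(Y')$ with risk at most $(1+\varepsilon)\operatorname{cost}(A_j)$ on $A_j$.

Condition on $Y'$, and let $\delta=\sum_jw_j\mu_j$, where the weights
\[
w_j\propto p_j\exp\bigl(-\|X-\mu_j\|^2/(4\tau^2)\bigr)
\]
sum to one. For every index $k$,
\[
\sum_jw_j\|X-\mu_j\|^2+4\tau^2\sum_jw_j\log\frac{w_j}{p_j}
=-4\tau^2\log\sum_jp_je^{-\|X-\mu_j\|^2/(4\tau^2)}
\le\|X-\mu_k\|^2+4\tau^2\log\frac1{p_k}.
\]
The second sum on the left is nonnegative, because $\sum_jp_j\le1$.

The Jacobian of $\delta$ in $X$ is $\sum_jw_j(\mu_j-\delta)(\mu_j-\delta)^\top/(2\tau^2)$. By the last display, $\delta$ and its Jacobian grow at most polynomially, so Stein's unbiased risk estimate applies. It equals
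\[
\|X-\delta\|^2+\sum_jw_j\|\mu_j-\delta\|^2-n\tau^2=\sum_jw_j\|X-\mu_j\|^2-n\tau^2 .
\]
Therefore
\[
\E\bigl[\|\delta-\theta\|^2\mid Y'\bigr]\le\|\mu_k-\theta\|^2+4\tau^2\log(1/p_k).
\]
Since $4\tau^2\le8/\varepsilon$, averaging over $Y'$ proves the first claim.

For the second claim, let $\zeta\sim N(0,1)$ be independent of everything else. Then
\[
Y^\circ=Y-\bar Y\one+\zeta\one/\sqrt n\sim N(\theta-\bar\theta\one,I_n).
\]
Compute $\delta(Y^\circ)$, subtract its coordinate average, and add $\bar Y\one$. The resulting loss is at most $\|\delta(Y^\circ)-(\theta-\bar\theta\one)\|^2+n(\bar Y-\bar\theta)^2$, and the last term has mean one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $m=\lceil x^6\rceil$ and $V=x^3/\sqrt m\le1$, so that $(mV^2)^{1/3}=x^2$. By \eqref{rho},
\[
\rho(x^2)\le r(m,V)+1/4.
\]
Put $g=1/\sqrt m$. Write $\lfloor\cdot\rfloor_g$ and $\lceil\cdot\rceil_g$ for rounding down and up to a multiple of $g$.

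Given $\theta\in\B(m,V)$, divide the indices into blocks from left to right. A block that starts at $s$ ends at the largest $t\le m$ for which
\[
(t-s+1)\bigl(\lceil\theta_t\rceil_g-\lfloor\theta_s\rfloor_g\bigr)^2\le x^3 .
\]
The choice $t=s$ is always allowed. This places $\theta$ in a staircase whose boxes have their lower and upper levels on the grid and contribute at most $\rho(x)$ each to the cost.

We bound the number $K$ of blocks. Consider a block other than the last, with length $\ell=t-s+1$, and let $\Delta=\theta_{t+1}-\theta_s$. Maximality of $t$ gives
\[
x<(\ell+1)^{1/3}(\Delta+2g)^{2/3}\le\ell^{1/3}\Delta^{2/3}+\Delta^{2/3}+(4mg^2)^{1/3}\le\ell^{1/3}\Delta^{2/3}+3 .
\]
Here we used $\ell+1\le m$ and $\Delta\le1$. The lengths sum to at most $m$, and the numbers $\Delta$ sum to at most $V$. H\"older's inequality therefore gives
\[
(K-1)(x-3)\le m^{1/3}V^{2/3}=x^2 .
\]
For $x\ge6$, this implies $K\le x+7$.

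Each box is specified by its last index and two grid levels. So the number $M$ of staircases that can arise satisfies
\[
\log M\le\log(x+7)+(x+7)\log\bigl(m(\sqrt m+2)^2\bigr)\le Cx\log x .
\]
Lemma \ref{agg} with uniform weights now shows that
\[
r(m,V)\le(1+\varepsilon)(x+7)\rho(x)+\frac{Cx\log x}\varepsilon .
\]
Take $\varepsilon=\sqrt{(\log x)/x}$, and use $\rho(x)\le e^{1/3}x$ from Lemma \ref{finite}. We get
\[
\rho(x^2)\le x\rho(x)+Cx^{3/2}\sqrt{\log x}.
\]
Dividing by $x^2$ finishes the proof.
\end{proof}

\section{Proofs for Section \ref{adaptsec}}\label{appB}

\begin{proof}[Proof of Theorem \ref{adapt}]
Consider all staircases whose boxes have lower and upper levels $a_j/\sqrt n\le b_j/\sqrt n$ with $a_j,b_j\in\mathbb Z$. To such a staircase with $K$ boxes, assign the weight
\[
(2n)^{-K}\prod_{j=1}^K\frac1{9(1+|a_j|)^2(1+|b_j|)^2}.
\]
There are at most $n^K$ partitions into $K$ blocks, and $\sum_{a\in\mathbb Z}(1+|a|)^{-2}<3$. Hence the weights sum to at most one. Let $\check\theta$ be the projection onto $\Sn$ of the second estimator in Lemma \ref{agg}. For $\theta\in\Sn$, this projection does not increase the loss.

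Given $\theta$ and a partition, round the smallest and largest values of $\theta-\bar\theta\one$ on each block outward to the grid. The resulting staircase contains $\theta-\bar\theta\one$. Its $j$th box has height at most $V_j+2/\sqrt n$. By \eqref{kappa}, its cost is at most
\[
\kappa\sum_{j=1}^Kn_j^{1/3}\bigl(V_j+2/\sqrt n\bigr)^{2/3}\le\kappa\sum_{j=1}^Kn_j^{1/3}V_j^{2/3}+CK .
\]
Also $|a_j|,|b_j|\le\sqrt n\,V(\theta)+1$. So the logarithm of the inverse weight is at most $CK\log(2n(1+V(\theta)))$. Lemma \ref{agg} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first part, take $K=1$. Since $N\le n$ implies $V\le n$, the maximum risk is at most
\[
(1+\varepsilon)\kappa N+C\log^2(en)=(\kappa+o(1))N.
\]
Now apply \eqref{limit}.

For the second part, fix $K$ and use the blocks $\{i:(j-1)/K<i/n\le j/K\}$. Let $g_K$ be the step function that equals $K\bigl(f(j/K)-f((j-1)/K)\bigr)$ on the $j$th of these intervals. Theorem \ref{adapt} bounds the limit superior by $\kappa\int_0^1g_K^{2/3}$. As $K\to\infty$, the functions $g_K$ converge to $f'$ almost everywhere. They are bounded in $L^1$, so the functions $g_K^{2/3}$ are uniformly integrable. Hence $\int g_K^{2/3}\to\int(f')^{2/3}$.
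\end{proof}

\section{Proofs for Section \ref{lsesec}}\label{appC}

\begin{proof}[Proof of Lemma \ref{gap}]
In this proof $h$ and $l$ range over $\{1,2,4,\dots\}$. Call a pair $(i,h)$ with $1\le i\le n-h$ \emph{steep} if $\theta_{i+h}-\theta_i>h^{-1/2}$. Let $T_h$ be the number of $i$ for which $(i,h)$ is steep. Since $\sum_i(\theta_{i+h}-\theta_i)\le hV$,
\begin{equation}\label{Th}
T_h/h\le\min\bigl(n/h,\sqrt h\,V\bigr).
\end{equation}

We first bound the risk in terms of the $T_h$, following the pointwise argument of Zhang \cite{Zhang}. For $v\ge i$, formula \eqref{minmax} gives
\[
\hat\theta_i\le\theta_v+\max_{u\le i}\bar Z_{u,v}.
\]
The averages $\bar Z_{u,v}$ form a reverse martingale as $u$ decreases. By Doob's inequality, the maximum has second moment at most $4/(v-i+1)$.

Let $h_i$ be the smallest $h$ such that $i+h>n$ or $(i,h)$ is steep. Take $v=i$ if $h_i=1$, and $v=i+h_i/2$ otherwise. In both cases,
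\[
\E(\hat\theta_i-\theta_i)_+^2\le20/h_i.
\]
We have $h_i<2n$, and at most $T_h+h$ indices satisfy $h_i=h$. The negative parts are handled in the same way, using windows to the left of $i$. Thus
\begin{equation}\label{riskT}
\E\|\hat\theta-\theta\|^2\le40\sum_{h<2n}\bigl(T_h/h+1\bigr).
\end{equation}

Next we show that
\begin{equation}\label{TGamma}
T_h/h\le C\bigl(1+V+\Gamma(\theta)\bigr).
\end{equation}
Call a steep pair $(j,l)$ \emph{regular} if $l\ge2$, $[j-l,j+2l]\subset[1,n]$, and
\[
\theta_{j+2l}-\theta_{j-l}\le9\,l^{-1/2}.
\]
Suppose $(j,l)$ is regular and $j\le t<j+l$. The partial sums of $\hat\theta$ are convex and lie below those of $Y$. Hence
\[
G_t\ge\frac12\Bigl(\sum_{i=t-l+1}^tY_i-\sum_{i=t+1}^{t+l}Y_i\Bigr)_+ .
\]
The normal variable $\frac12(\sum_{i=t-l+1}^tY_i-\sum_{i=t+1}^{t+l}Y_i)$ has variance $l/2$ and mean at least $-\frac92\sqrt l$. Therefore $\E G_t\ge c_1\sqrt l$, where $c_1=\E(Z_1/\sqrt2-9/2)_+>0$.

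Define the nonnegative numbers
\[
\omega_t=(\theta_{t+1}-\theta_t)\bigl(1+\E G_t/c_1\bigr),\qquad 1\le t<n.
\]
By \eqref{Gamma}, they sum to at most $V+\Gamma(\theta)/c_1$. We have just shown that
\begin{equation}\label{omega}
\sum_{t=j}^{j+l-1}\omega_t\ge1
\end{equation}
for every regular pair $(j,l)$. The same inequality plainly holds for every steep pair with $l=1$.

Now suppose that $(j,l)$ is steep but not regular, with $l\ge2$ and $[j-l,j+2l]\subset[1,n]$. Divide this interval into six windows of length $l/2$. Since $6\sqrt2<9$, one of them is steep. Start from a steep pair $(i,h)$ with $2h<i\le n-3h$, and repeat this step for as long as possible. A step at scale $l$ moves each endpoint outward by at most $l$, so all intervals considered lie in $[i-2h,i+3h]$. The process stops at a regular pair or at a steep pair with $l=1$. By \eqref{omega},
\[
\sum_{t=i-2h}^{i+3h-1}\omega_t\ge1 .
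\]
Sum this over all such $i$. Each $t$ is counted at most $5h$ times, and at most $5h$ indices $i$ were excluded. Thus
\[
T_h-5h\le5h\bigl(V+\Gamma(\theta)/c_1\bigr),
\]
which proves \eqref{TGamma}.

Finally, bound $T_h/h$ in \eqref{riskT} by the geometric mean of the right sides of \eqref{Th} and \eqref{TGamma}. The two terms in the minimum in \eqref{Th} both equal $N$ at $h=(n/V)^{2/3}$, and the minimum decays geometrically on either side of this point. Therefore
\[
\sum_h\min\bigl(n/h,\sqrt h\,V\bigr)^{1/2}\le C\sqrt N,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{equi}]
We may assume $D>0$. Let $\mathcal D=\B(n,V)-\B(n,V)$, and put
\[
S=\sup\{\ip Zu:u\in\mathcal D,\ \|u\|\le D\}.
\]
Under any probability measure, the class of nondecreasing functions with values in $[0,1]$ has $L^2$ metric entropy at most $C/s$ at radius $s$ \cite[Thm.~2.7.5]{vdVW}. So the Euclidean metric entropy of $\mathcal D$ at radius $s$ is at most $C\sqrt n\,V/s=CN^{3/2}/s$. Dudley's entropy bound gives
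\[
\E S\le C\int_0^D\sqrt{N^{3/2}/s}\,ds\le CN^{3/4}D^{1/2}.
\]
Since $S$ is a $D$-Lipschitz function of $Z$, its variance is at most $D^2$.

The set $\mathcal D$ is convex and contains the origin. Hence $\ip Zu\le(1+\|u\|/D)\,S$ for all $u\in\mathcal D$. By the Cauchy--Schwarz inequality,
\[
\E\ip Z{U-U'}\le2(\E S^2)^{1/2}\le2(\E S+D).\qedhere
\]
\end{proof}

\end{document}
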